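\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\M}{\mathfrak{M}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Pathwise Borell--Ehrhard Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Handel showed that $\Phi^{-1}(\int\Phi(f)\,d\gamma)$ is the value of a
stochastic game when $f$ is bounded and uniformly continuous. We show that,
once a martingale is added to the payoff, the game can be won almost surely
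and for every Borel function $f$, finite or not. We also compute the least
energy needed to secure a given payoff. As an application, we determine up to
an additive constant the optimal Ehrhard-type form of Barthe's inequality for
Minkowski sums.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on the Gaussian measure of a Minkowski sum underlie much of the
theory of Gaussian isoperimetry and concentration. Write $\gamma$ for the
standard Gaussian measure on any Euclidean space, and $\Phi$ for the standard
normal distribution function. The basic result, due to Ehrhard \cite{Ehr83}
and Borell \cite{Bor03}, is
$$
 \lambda\,\Phi^{-1}(\gamma(A))+(1-\lambda)\,\Phi^{-1}(\gamma(B))
 \le \Phi^{-1}(\gamma(\lambda A+(1-\lambda)B))
$$
for Borel sets $A,B$ and $\lambda\in[0,1]$. Van Handel \cite{vH18} traced this
inequality to a stochastic game, and used the game to sharpen Barthe's reverse
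Brascamp--Lieb inequality. Subsequent work has provided another proof of
Ehrhard's inequality \cite{NP20}, described the inequalities of the same shape
\cite{Iva19}, and settled its equality cases \cite{SvH18}. There has also been
much recent progress on related inequalities for centered convex sets
\cite{MNT26,Amm26}. To our knowledge, however, neither of these two results of
\cite{vH18} has been improved. The aim of this paper is to do so.

\subsection{The Borell--Ehrhard game}

Let $W$ be a Brownian motion in $\R^n$. Given a drift $\alpha$, put
$X_t=W_t+\int_0^t\alpha_s\,ds$. The Bou\'e--Dupuis formula \cite{BD98}
$$
 \log\int e^f d\gamma=\sup_\alpha
 \E\bigg[f(X_1)-\frac12\int_0^1|\alpha_t|^2dt\bigg]
$$
is the Brownian form of the Gibbs variational principle, and Borell
\cite{Bor00} deduced log-concavity from it. Its counterpart for Ehrhard's
inequality concerns the functional
$$
 \M(f):=\Phi^{-1}\bigg(\int\Phi(f)\,d\gamma\bigg).
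$$
By \cite[Theorem 2.3]{vH18}, if $f$ is bounded and uniformly continuous, then
$\M(f)$ is the value of a game in which one player chooses $\alpha$ to
maximize, and the other chooses $\beta$ to minimize, the expectation
\begin{equation}\label{eq:J}
 J_f[\alpha,\beta]:=\E\bigg[\int_0^1 e^{-\frac12\int_0^t|\beta_s|^2ds}
 \langle\alpha_t,\beta_t\rangle\,dt+
 e^{-\frac12\int_0^1|\beta_s|^2ds}f(X_1)\bigg].
\end{equation}
This theorem controls only the mean payoff. It also excludes sets, which
correspond to the functions $f_A$ equal to $+\infty$ on $A$ and to $-\infty$
off $A$.

\subsection{A pathwise game}

We make two changes to \eqref{eq:J}. We take
$\theta_t=e^{-\frac12\int_0^t|\beta_s|^2ds}\beta_t$ as the control of the
second player, subject only to $\int_0^1|\theta_t|^2dt\le1$. We also add the
mean-zero term $\int_0^1\langle\theta_t,dW_t\rangle$ to the payoff. It then
turns out that both the expectation and the hypotheses on $f$ can be dropped.

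\begin{mthm}[informal statement]
For every Borel function $f:\R^n\to[-\infty,\infty]$,
$$
 \M(f)=\sup_\alpha\inf_\theta\,\essinf\bigg[
 \int_0^1\langle\theta_t,dX_t\rangle+
 \bigg(1-\int_0^1|\theta_t|^2dt\bigg)^{1/2}f(X_1)\bigg].
$$
The second player has a feedback rule that keeps the payoff at most $\M(f)$
almost surely. The least energy with which the first player can secure a payoff
$b<\M(f)$ almost surely is explicit; for $f=f_A$ it is
$-\log(\gamma(A)-\Phi(b))$.
\end{mthm}

The precise statement is Theorem \ref{thm:main}. Taking expectations recovers
van Handel's theorem, now for all bounded Borel functions (Corollary
\ref{cor:orig}). Letting $b\to-\infty$ in the energy recovers the
Bou\'e--Dupuis cost $-\log\gamma(A)$ of reaching a set, so the two variational
principles are the two ends of one formula.

We use Borell's PDE and the discretized feedback of \cite{vH18} for the second
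player. The new ingredient is the strategy of the first player. The event that
he wins has positive probability even if he does nothing, and a difference of
two explicit martingales certifies this. He plays the Doob transform of this
difference. The same observation gives a static minimax form of the Gibbs
principle, which offers an answer to a question raised in
\cite[\S1.4]{vH18}; see section \ref{sec:gibbs}.

\subsection{A Gaussian reverse Brascamp--Lieb inequality}

Let $\lambda_1,\dots,\lambda_k\ge0$ and $B_i\in\R^{n_i\times n}$ satisfy
\begin{equation}\label{eq:bl}
 \sum_{i=1}^k\lambda_iB_i^*B_i=\mathrm{Id},\qquad B_iB_i^*=\mathrm{Id},
\end{equation}
and let $S=\sum_i\lambda_iB_i^*A_i$ for Borel sets $A_i\subseteq\R^{n_i}$.
Barthe's inequality \cite{Bar98} gives
$\gamma(S)\ge\prod_i\gamma(A_i)^{\lambda_i}$, and Barthe and Huet
\cite[\S4.2]{BH09} asked for a version of Ehrhard type. Van Handel
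\cite[Corollary 4.3]{vH18} proved
\begin{equation}\label{eq:vh}
 \sum_i\lambda_i\Phi_c^{-1}(\gamma(A_i))\le\Phi_c^{-1}(\gamma(S)),\qquad
 \Phi_c^{-1}(x):=\Phi^{-1}(cx)-\Phi^{-1}(c),
\end{equation}
for every $c\in(0,1)$. As $\Phi_c^{-1}\le0$ and $\sum_i\lambda_i\ge1$, the
resulting bound on $\gamma(S)$ never exceeds $\max_i\gamma(A_i)$. We will show
in section \ref{sec:bl} that
\begin{equation}\label{eq:introbl}
 \Phi^{-1}(\gamma(S))\ge\min_{p\in\R^{n\times n},\,|p|=1}\;
 \sum_i\lambda_i|B_ip|\,\Phi^{-1}(\gamma(A_i))-C,
\end{equation}
where $|\cdot|$ is the Hilbert--Schmidt norm. The constant $C$ depends only on
the data \eqref{eq:bl}, and is unchanged if each $\R^{n_i}$ is replaced by its
$m$th power. For $m\ge n$, halfspaces reverse the inequality with $C=0$. Thus
halfspaces are extremal up to a constant, whatever the measures of the sets.

For example, take three lines in the plane at equal angles. If each $A_i$
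misses measure $\varepsilon$, then $S$ misses at most
$\varepsilon^{4/3+o(1)}$, and the exponent is optimal; \eqref{eq:vh} gives no
more than the exponent $1$. On the other hand, $C$ cannot be removed in
general, and we do not find the exact minimum of $\gamma(S)$. For sets of
moderate measure, \eqref{eq:vh} can be the better bound.

\section{The pathwise game}\label{sec:game}

\subsection{Setting and main result}

Fix a filtered probability space satisfying the usual conditions, on which $W$
is a standard Brownian motion in $\R^n$. The filtration may be larger than that
of $W$. For a process $\alpha$, we write $\|\alpha\|$ for the random variable
$(\int_0^1|\alpha_t|^2dt)^{1/2}$.

\begin{defn}
Let $\mathcal C$ be the set of progressively measurable $\R^n$-valued processes
$\alpha$ with $\E\|\alpha\|^2<\infty$, and let
$\Theta:=\{\theta\in\mathcal C:\|\theta\|\le1\text{ a.s.}\}$. For
$\alpha\in\mathcal C$ and $\theta\in\Theta$, set
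$$
 X_t:=W_t+\int_0^t\alpha_s\,ds,\quad
 Y_t:=\int_0^t\langle\theta_s,dX_s\rangle,\quad
 D_t:=\bigg(1-\int_0^t|\theta_s|^2ds\bigg)^{1/2}.
$$
The \emph{payoff} is $\Pi_f[\alpha,\theta]:=Y_1+D_1f(X_1)$, with the
conventions $0\cdot(+\infty)=0$ and $0\cdot(-\infty)=-\infty$.
\end{defn}

As in \cite{vH18}, the first player may react to the second.

\begin{defn}
A map between sets of processes is \emph{causal} if, for every $t$, arguments
that agree a.e.\ on $[0,t]\times\Omega$ have images that agree a.e.\ on
$[0,t]\times\Omega$. A \emph{strategy} is a causal map
$\alpha:\Theta\to\mathcal C$ of finite \emph{energy}
$$
 \mathcal E(\alpha):=\sup_{\theta\in\Theta}\tfrac12\E\|\alpha(\theta)\|^2.
$$
The set of strategies is denoted $\mathcal S_*$. A strategy \emph{secures} $b$
if $\Pi_f[\alpha(\theta),\theta]\ge b$ a.s.\ for every $\theta\in\Theta$.
\end{defn}

\begin{thm}\label{thm:main}
Let $f:\R^n\to[-\infty,\infty]$ be any Borel function.
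\begin{enumerate}
\item[(a)] Reading an undefined expectation as $-\infty$, we have
$$
 \M(f)=\sup_{\alpha\in\mathcal S_*}\inf_{\theta\in\Theta}
 \essinf\Pi_f[\alpha(\theta),\theta]
 =\sup_{\alpha\in\mathcal S_*}\inf_{\theta\in\Theta}
 \E\,\Pi_f[\alpha(\theta),\theta].
$$
\item[(b)] If $\M(f)$ is finite, there is a causal function $\theta^*$ of the
path $X$ such that, for every $\alpha\in\mathcal C$, almost surely
$\Pi_f[\alpha,\theta^*]\le\M(f)$, with equality on $\{|f(X_1)|<\infty\}$.
\item[(c)] For every real $b<\M(f)$, the infimum of $\mathcal E(\alpha)$ over
the strategies that secure $b$ is $-\log p_f(b)$, where
$$
 p_f(b):=\sup_{0<\kappa<1}\frac1\kappa
 \bigg(\int\Phi(f)\wedge\kappa\;d\gamma-\Phi(b)\bigg)>0.
$$
In particular, $p_{f_A}(b)=\gamma(A)-\Phi(b)$.
\end{enumerate}
\end{thm}

The proof occupies sections \ref{sec:pde}--\ref{sec:end}. We will use a
standard consequence of Girsanov's theorem \cite[Proposition 1]{Leh13}: for
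$\alpha\in\mathcal C$, the law of $X$ has relative entropy at most
$\frac12\E\|\alpha\|^2$ with respect to Wiener measure. In particular, this law
is absolutely continuous, and for bounded Borel $h$
\begin{equation}\label{eq:ent}
 \tfrac12\E\|\alpha\|^2\ge\E\,h(X_1)-\log\int e^h d\gamma .
\end{equation}

\subsection{The Borell PDE}\label{sec:pde}

Suppose that $\M(f)$ is finite. For $t<1$, define
$$
 u(t,x):=\E\,\Phi(f(x+W_1-W_t)),\qquad v(t,x):=\Phi^{-1}(u(t,x)).
$$
Then $0<u<1$, both functions are smooth on $[0,1)\times\R^n$, and
$v(0,0)=\M(f)$. The following facts are known; the equation is Borell's
\cite{Bor03}, and the gradient bound is due to Bakry and Ledoux \cite{BL96}.

\begin{lem}\label{lem:pde}
We have
$$
 \partial_tv+\tfrac12\Delta v=\tfrac12v|\nabla v|^2,\qquad
 |\nabla v(t,x)|\le(1-t)^{-1/2}.
$$
Moreover, $v(t,X_t)\to f(X_1)$ a.s.\ as $t\uparrow1$ for every
$\alpha\in\mathcal C$.
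\end{lem}

\begin{proof}
The equation follows from $\partial_tu+\frac12\Delta u=0$. For a unit vector
$e$,
$$
 \sqrt{1-t}\,\langle\nabla u(t,x),e\rangle=
 \int\Phi(f(x+\sqrt{1-t}\,z))\langle z,e\rangle\,\gamma(dz).
$$
Among $[0,1]$-valued functions with mean $\Phi(v)$, the integral against
$\langle z,e\rangle$ is largest for the indicator of
$\{\langle z,e\rangle\ge-v\}$, where it equals $\Phi'(v)$. This gives the
gradient bound. The last claim is martingale convergence when $\alpha=0$, and
follows in general by absolute continuity.
\end{proof}

\subsection{The second player}\label{sec:second}

Let $a:=\M(f)$ be finite, and let $\alpha\in\mathcal C$. Given a progressively
measurable $\beta$ with $|\beta_t|\le(1-t)^{-1/2}$, put
$\theta_t=e^{-\frac12\int_0^t|\beta_s|^2ds}\beta_t$. Then $\theta\in\Theta$ and
$D_t=e^{-\frac12\int_0^t|\beta_s|^2ds}$. By It\^o's formula and Lemma
\ref{lem:pde}, with $v$ and $\nabla v$ evaluated at $(t,X_t)$,
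\begin{equation}\label{eq:ito}
 d(Y_t+D_tv)=D_t\langle\beta_t+\nabla v,dX_t\rangle
 +\tfrac12D_tv\,(|\nabla v|^2-|\beta_t|^2)\,dt .
\end{equation}
Define $\Gamma:=\sup_{t<1}|Y_t+D_tv(t,X_t)-a|$. We claim that
\begin{equation}\label{eq:gamma}
 \Pi_f[\alpha,\theta]\le a+\Gamma\quad\text{a.s.}
\end{equation}
Where $f(X_1)$ is finite, let $t\uparrow1$. Where $f(X_1)=-\infty$, there is
nothing to prove. Where $f(X_1)=+\infty$ and $\Gamma<\infty$, the quantity
$D_tv(t,X_t)$ stays bounded as $t\uparrow1$ while $v(t,X_t)\to+\infty$. Hence
$D_1=0$ and $\Pi_f=Y_1\le a+\Gamma$.

Let $\theta^*$ be the control obtained from $\beta_t=-\nabla v(t,X_t)$. Then
$\Gamma=0$ by \eqref{eq:ito}, which proves Theorem \ref{thm:main}(b). When
$f=f_A$, the same reasoning applies on both $\{f(X_1)=\pm\infty\}$, and shows
that under $\theta^*$, almost surely,
\begin{equation}\label{eq:straight}
 \|\theta^*\|=1,\qquad
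 \{Y_1<a\}\subseteq\{X_1\in A\}\subseteq\{Y_1\le a\}.
\end{equation}

Against a strategy, the definition of $\theta^*$ is circular, as $X$ then
depends on $\theta^*$. We follow \cite{vH18} in introducing a delay, which here
must shrink as $t\uparrow1$.

\begin{lem}\label{lem:second}
For every $\alpha\in\mathcal S_*$ and $\varepsilon>0$, there is a control
$\theta$ of the above form for which the pair $(\alpha(\theta),\theta)$
satisfies $\E\,\Gamma\le\varepsilon$.
\end{lem}

\begin{proof}
Divide each interval $I_l=[1-2^{-l},1-2^{-l-1}]$, $l\ge0$, into equal parts of
a length $\delta_l$ to be chosen. Let $\underline t$ be the last division point
not exceeding $t$, and set
$\beta_t=-\nabla v(\underline t,X_{\underline t})$. This defines $\beta$ by
induction over the division points: by causality, $\beta$ on $[0,s)$ determines
$X$ on $[0,s]$. Note that $|\beta_t|\le(1-t)^{-1/2}$.

Let $K=2\mathcal E(\alpha)$. Whatever the partition, we have
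$\E|X_t-X_s|^2\le2(n+K)|t-s|$. On $I_l\times\R^n$, the function $v$ has linear
growth and $\nabla v$ is bounded and continuous. Put
$e_t=\beta_t+\nabla v(t,X_t)$, and let $\Gamma_l$ be the oscillation of
$Y_t+D_tv(t,X_t)$ on $I_l$. As
$\big||\nabla v|^2-|\beta_t|^2\big|\le2(1-t)^{-1/2}|e_t|$, applying the Doob
and Cauchy--Schwarz inequalities to \eqref{eq:ito} gives
$$
 \E\,\Gamma_l\le C_l\bigg(\E\int_{I_l}|e_t|^2dt\bigg)^{1/2},
$$
where $C_l$ depends only on $l,f,n,K$. By the moment bound on $X$ and the
uniform continuity of $\nabla v$ on compact subsets of $I_l\times\R^n$, the
right side is bounded by a function of $\delta_l$ that vanishes as
$\delta_l\to0$ and does not depend on the other $\delta_j$. Choose $\delta_l$
so that $\E\,\Gamma_l\le2^{-l-1}\varepsilon$, and use
$\Gamma\le\sum_l\Gamma_l$.
\end{proof}

\subsection{The first player}

\begin{lem}\label{lem:first}
Let $b\in\R$ and $\kappa\in(0,1)$ satisfy
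$q:=\int\Phi(f)\wedge\kappa\,d\gamma-\Phi(b)>0$. For every $\varepsilon>0$,
there is a strategy of energy at most $\log(\kappa/q)+\varepsilon$ that secures
$b$.
\end{lem}

\begin{proof}
Let $M=\Phi^{-1}(\kappa)$ and $g=f\wedge M$, and define $u$ as in section
\ref{sec:pde} for the function $g$. Fix $\eta>0$ and put $b'=b+\eta|M|$. Given
$\theta\in\Theta$, set
$$
 R_t:=(D_t^2+\eta^2)^{1/2},\qquad z_t:=\frac{b'-Y_t}{R_t},\qquad
 U_t:=u(t,X_t)-\Phi(z_t).
$$
Then $U_t\le\kappa$. The constant $U_0$ does not depend on $\theta$ and tends
to $q$ as $\eta\downarrow0$. We take $\eta$ so small that
$U_0\ge e^{-\varepsilon}q$.

Both $u$ and $(s,y)\mapsto\Phi((b'-y)/\sqrt{1+\eta^2-s})$ solve the backward
heat equation, and $Y$ has quadratic variation $1-D_t^2$. Therefore
$$
 dU_t=\langle\nabla u(t,X_t)+\Phi'(z_t)\theta_t/R_t,\,dX_t\rangle
$$
whatever the drift of $X$. We choose the drift
\begin{equation}\label{eq:doob}
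 \alpha_t=\frac{\nabla u(t,X_t)+\Phi'(z_t)\theta_t/R_t}{U_t}.
\end{equation}
For each $\omega$, this prescribes an ordinary differential equation for the
pair $(X_t-W_t,\,Y_t-\int_0^t\langle\theta_s,dW_s\rangle)$. In the region
$\{t<1,\,U>0\}$, its right side is locally bounded and locally Lipschitz in the
unknowns, with constants $O(1+|\theta_t|^2)$ that are integrable in $t$. There
is thus a unique maximal solution, defined on an interval $[0,\zeta)$ with
$\zeta\le1$. It is adapted and depends causally on $\theta$.

On $[0,\zeta)$ we have $dU_t=U_t\langle\alpha_t,dX_t\rangle$, and so
$$
 \log U_t=\log U_0+\int_0^t\langle\alpha_s,dW_s\rangle
 +\frac12\int_0^t|\alpha_s|^2ds .
$$
Localizing, taking expectations, and using $U\le\kappa$, we obtain
$$
 \frac12\,\E\int_0^\zeta|\alpha_t|^2dt\le\log(\kappa/U_0)
 \le\log(\kappa/q)+\varepsilon .
$$
It follows that $X_t$, $Y_t$ and $\log U_t$ have finite limits as
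$t\uparrow\zeta$, almost surely. By maximality, $\zeta=1$. Thus \eqref{eq:doob}
defines a strategy with the stated energy, and $\lim_{t\uparrow1}U_t>0$.

By Lemma \ref{lem:pde}, this limit is $\Phi(g(X_1))-\Phi(z_1)$. Hence $g(X_1)$
is finite and $Y_1+R_1g(X_1)>b'$. As $0\le R_1-D_1\le\eta$ and $g\le M$,
$$
 \Pi_f\ge Y_1+D_1g(X_1)\ge Y_1+R_1g(X_1)-\eta|M|>b .\qedhere
$$
\end{proof}

\subsection{End of proof}\label{sec:end}

If $b<\M(f)$, Lemma \ref{lem:first} applies for $\kappa$ close to $1$. So the
first minimax value in (a) is at least $\M(f)$. It is clearly at most the
second. The second is at most $\M(f)$: this is trivial if $\M(f)=+\infty$,
follows from absolute continuity if $\M(f)=-\infty$, and otherwise follows from
\eqref{eq:gamma} and Lemma \ref{lem:second}. This proves (a).

Lemma \ref{lem:first} also shows that the infimum in (c) is at most
$-\log p_f(b)$. The converse is a Neyman--Pearson argument, of the kind used in
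quantile hedging \cite{FL99}. As $\gamma$ has no atoms and
$0<\Phi(b)<\int\Phi(f)\,d\gamma$, there exist $\kappa\in(0,1]$ and a Borel set
$G_0$ such that
$$
 \{\Phi(f)<\kappa\}\subseteq G_0\subseteq\{\Phi(f)\le\kappa\},\qquad
 \int_{G_0}\Phi(f)\,d\gamma=\Phi(b).
$$
Then $\int\Phi(f)\wedge\kappa\,d\gamma=\Phi(b)+\kappa\gamma(G_0^c)$. Hence
$\gamma(G_0^c)\le p_f(b)$; this uses continuity in $\kappa$ when $\kappa=1$.
Choose a Borel set $G\subseteq G_0$ with $0<\int_G\Phi(f)\,d\gamma<\Phi(b)$.
Let $\tilde f$ equal $f$ on $G$ and $-\infty$ elsewhere, so that
$\tilde a:=\M(\tilde f)\in(-\infty,b)$.

Suppose that $\alpha$ secures $b$ for $f$, and apply Lemma \ref{lem:second} to
$\tilde f$. On the event $\{X_1\in G\}$ we have
$b\le\Pi_f=\Pi_{\tilde f}\le\tilde a+\Gamma$. Thus
$\PP(X_1\in G)\le\varepsilon/(b-\tilde a)$. Taking $h=-s\mathbf 1_G$ with $s>0$
in \eqref{eq:ent} gives
$$
 \mathcal E(\alpha)\ge-\frac{s\varepsilon}{b-\tilde a}
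 -\log(\gamma(G^c)+e^{-s}).
$$
Let $\varepsilon\downarrow0$, then $s\uparrow\infty$, and finally
$\gamma(G)\uparrow\gamma(G_0)$. This proves (c), and completes the proof of
Theorem \ref{thm:main}.

\subsection{The original game}

The strategies of \cite{vH18} are the causal maps $\mathcal C\to\mathcal C$
that are bounded on bounded subsets of $L^2([0,1]\times\Omega)$. Denote this
class by $\mathcal S$.

\begin{cor}\label{cor:orig}
For every bounded Borel function $f$,
$$
 \M(f)=\sup_{\alpha\in\mathcal S}\inf_{\beta\in\mathcal C}
 J_f[\alpha(\beta),\beta]
 =\inf_{\alpha\in\mathcal S}\sup_{\beta\in\mathcal C}
 J_f[\alpha(\beta),\beta].
$$
\end{cor}

\begin{proof}
The map $\beta\mapsto\theta$ of section \ref{sec:second} is defined and causal
on all of $\mathcal C$, and $J_f[\alpha,\beta]=\E\,\Pi_f[\alpha,\theta]$.
Composing it with a strategy that secures $b<\M(f)$ shows that
$\sup\inf J_f\ge\M(f)$.

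Conversely, fix $\alpha\in\mathcal S$ and $\eta\in(0,1)$. For
$\theta\in\Theta$, define $\sigma=\inf\{t:D_t\le\eta\}\wedge1$ and
$\beta^\theta_t=\mathbf 1_{t<\sigma}\,\theta_t/D_t$. Then
$\|\beta^\theta\|^2\le2\log(1/\eta)$, so $\theta\mapsto\alpha(\beta^\theta)$
belongs to $\mathcal S_*$. For the control $\theta$ given by Lemma
\ref{lem:second},
$$
 J_f[\alpha(\beta^\theta),\beta^\theta]=\E[Y_\sigma+D_\sigma f(X_1)]
 \le\M(f)+\varepsilon+2\eta\sup|f|.
$$
Here we used \eqref{eq:gamma} on $\{\sigma=1\}$, and $D_\sigma=\eta$ and
$|v|\le\sup|f|$ on $\{\sigma<1\}$. This proves the first identity. The second
follows from $\M(-f)=-\M(f)$ and $-J_{-f}[\alpha,\beta]=J_f[\alpha,-\beta]$.
\end{proof}

\section{Convexity, the Gibbs principle, and isoperimetry}

This short section collects three consequences of Theorem \ref{thm:main}. Only
the last is needed in section \ref{sec:bl}.

\subsection{Ehrhard's inequality}

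Let $0<\lambda<1$, and let $f,g,h$ be Borel functions with
$\lambda f(x)+(1-\lambda)g(y)\le h(\lambda x+(1-\lambda)y)$ whenever
$f(x),g(y)>-\infty$. The processes $X$ and $Y$ are affine in $\alpha$, and $D$
does not depend on $\alpha$. So if $\alpha$ secures $b$ for $f$ and $\alpha'$
secures $b'$ for $g$, then $\lambda\alpha+(1-\lambda)\alpha'$ secures
$\lambda b+(1-\lambda)b'$ for $h$. Hence
$\lambda\M(f)+(1-\lambda)\M(g)\le\M(h)$ whenever $\M(f),\M(g)>-\infty$. This is
the argument of \cite{vH18}, but it now applies directly to Borel functions and
sets, with no approximation.

\subsection{A minimax Gibbs principle}\label{sec:gibbs}

Call a triple $(X,Y,D)$ of random variables, on any probability space,
\emph{admissible} if $X\sim\gamma$, $D\ge0$, and $Y+DZ\sim N(0,1)$, where
$Z\sim N(0,1)$ is independent of the triple. The game produces such triples:
when $\alpha=0$, the process $\exp(isY_t-s^2D_t^2/2)$ is a bounded martingale
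for each $s\in\R$, so
\begin{equation}\label{eq:adm}
 \int_0^1\langle\theta_t,dW_t\rangle+D_1Z\sim N(0,1)
 \qquad\text{for every }\theta\in\Theta .
\end{equation}

\begin{prop}
For every Borel function $f:\R^n\to\R$,
$$
 \M(f)=\min_{(X,Y,D)\text{ admissible}}\;\sup_{\mathbf Q\ll\PP}
 \E_{\mathbf Q}[Y+Df(X)],
$$
where $\mathbf Q$ ranges over the laws for which the expectation exists.
\end{prop}

\begin{proof}
The supremum is the essential supremum of $Y+Df(X)$. If this equals $b$, then
$Z\le f(X)$ implies $Y+DZ\le b$ a.s., so $\int\Phi(f)\,d\gamma\le\Phi(b)$.
Equality is attained by Theorem \ref{thm:main}(b) with $\alpha=0$, in view of
\eqref{eq:adm}.
\end{proof}

To compare with the classical principle, replace $N(0,1)$ by the measure
$e^zdz$ and take $D=1$. Admissibility then reads $\E\,e^{-Y}=1$, and the
infimum of $\E_{\mathbf Q}Y$ over such $Y$ is minus the relative entropy of
$\mathbf Q$. Exchanging the two optimizations gives Gibbs' formula. In the
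game, Girsanov's theorem parametrizes $\mathbf Q$ by $\alpha$, while
\eqref{eq:adm} parametrizes admissible triples by $\theta$.

\subsection{Adapted isoperimetry}

If shifts are required to be adapted, then every set behaves exactly like a
halfspace.

\begin{prop}\label{prop:steer}
Let $A$ be a Borel set with $\gamma(A)=\Phi(a)$, $a\in\R$, and let $r\ge0$.
\begin{enumerate}
\item[(a)] If $\|\alpha\|\le r$ a.s., then $\PP(X_1\in A)\ge\Phi(a-r)$.
\item[(b)] There exists $\xi\in\mathcal C$ with $\|\xi\|=1$ a.s.\ such that the
drift $\alpha=r\xi$ gives $\PP(X_1\in A)=\Phi(a+r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the control $\theta^*$ for $f_A$. By \eqref{eq:straight} and
\eqref{eq:adm}, the variable $N=\int_0^1\langle\theta^*_t,dW_t\rangle$ is
standard Gaussian. In (a) we have $Y_1\le N+r$, and \eqref{eq:straight} gives
the claim. For (b), solve
$$
 dX_t=rD_t\nabla v(t,X_t)\,dt+dW_t,\qquad
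 dD_t=-\tfrac12D_t|\nabla v(t,X_t)|^2dt
$$
with $X_0=0$ and $D_0=1$. The coefficients are smooth, and are bounded on
compact subintervals of $[0,1)$ as $0<D\le1$. So there is a strong solution on
$[0,1)$. Its drift is $-r\theta^*$, which lies in $\mathcal C$. Thus $Y_1=N-r$,
and \eqref{eq:straight} gives the claim with $\xi=-\theta^*$.
\end{proof}

Part (a) is also a routine consequence of Girsanov's theorem. Part (b) implies
the Gaussian isoperimetric inequality, as $|X_1-W_1|\le r$. It is close in
spirit to the martingale arguments of \cite{BM00,Eld15}.

\section{A Gaussian reverse Brascamp--Lieb inequality}\label{sec:bl}

\subsection{The optimal profile}

Fix data as in \eqref{eq:bl}. We give matrices the Hilbert--Schmidt norm
$|\cdot|$, and let $B_i$ act on $\R^{n\times m}$ by left multiplication. This
action again satisfies \eqref{eq:bl}. For $a\in\R^k$, the best possible
inequality for sets is described by
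$$
 \mathcal I_m(a):=\inf\bigg\{\Phi^{-1}\bigg(\gamma\bigg(\sum_{i=1}^k
 \lambda_iB_i^*A_i\bigg)\bigg):A_i\subseteq\R^{n_i\times m}\text{ Borel},\
 \gamma(A_i)=\Phi(a_i)\bigg\}.
$$
The sum is an analytic set, and is therefore measurable. We compare
$\mathcal I_m$ with
$$
 \psi(a):=\min_{p\in\R^{n\times n},\,|p|=1}\;\sum_{i=1}^k\lambda_ia_i|B_ip| .
$$
The sum depends on $p$ only through $pp^*$. When all $a_i\ge0$ it is concave in
$pp^*$, and the minimum may then be taken over unit vectors $p\in\R^n$.

\begin{thm}\label{thm:profile}
There is a constant $C$, depending only on the $\lambda_i$ and $B_i$, such that
the following hold for all $m\ge1$ and $a\in\R^k$.
\begin{enumerate}
\item[(a)] $\mathcal I_m(a)\le\psi(a)$ if $m\ge n$, or if all $a_i\ge0$.
\item[(b)] $\mathcal I_m(a)\ge\psi(a)-C$.
\item[(c)] If all $a_i\ge\sqrt{2\log k}$, then
$$
 \mathcal I_m(a)\ge\min_{p\in\R^n,\,|p|=1}\;
 \sum_{i=1}^k\lambda_i|B_ip|\,\big(a_i-\sqrt{2\log k}\,\big).
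$$
\end{enumerate}
\end{thm}

For three lines at equal angles, $\lambda_i=\frac23$ and
$\psi(s,s,s)=2s/\sqrt3$ for $s\ge0$. This gives the exponent $\frac43$ quoted
in the introduction.

\begin{rem}
For the coordinate axes of $\R^k$ we have
$\mathcal I_m(a)=\Phi^{-1}(\prod_i\Phi(a_i))$. Taking $a=0$ shows that $C$
cannot be chosen independently of the data. Taking
$a_i=(1-\varepsilon)\sqrt{2\log k}$ and $k$ large shows that $\sqrt{2\log k}$
cannot be replaced by $(1-\varepsilon)\sqrt{2\log k}$ in (c). When all
$a_i\le0$, part (b) can also be extracted from the Bou\'e--Dupuis formula, in
the manner of \cite{CM17}. The new cases are those with large sets.
\end{rem}

We first prove the two easy parts. In (c), as in (b) below, we obtain a point
of the sum from a coupling and a union bound. This device is also used in the
recent work \cite{Son26,HST26} on sums of large sets.

\begin{proof}[Proof of Theorem \ref{thm:profile}(a),(c)]
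Under either assumption of (a), the minimum defining $\psi(a)$ is attained at a
unit $p\in\R^{n\times m}$. Take
$A_i=\{x:\langle x,B_ip\rangle\le a_i|B_ip|\}$ if $B_ip\ne0$, and any halfspace
of measure $\Phi(a_i)$ otherwise. The sum $S$ then lies in
$\{x:\langle x,p\rangle\le\psi(a)\}$, which proves (a).

For (c), put $\tau_i=a_i-\sqrt{2\log k}$ and $r=\psi(\tau)$, and suppose that
$\gamma(S)<\Phi(r)$. Choose a Borel set $A_0$, disjoint from $S$, with
$\Phi(-r)<\gamma(A_0)<1$. Let $W$ be a Brownian motion in $\R^{n\times m}$. By
Proposition \ref{prop:steer}(b), there is $\xi$ with $\|\xi\|=1$ such that
$X^0=W_1+r\int_0^1\xi_t\,dt$ lies in $A_0$ with probability greater than
$\frac12$.

Comparing support functions shows that each unit $e\in\R^{n\times m}$ can be
written as $re=\sum_i\lambda_i\tau_iB_i^*y_i(e)$ with $|y_i(e)|\le1$. Taking
the solution of least norm makes the $y_i$ Borel. Set
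$\alpha^i_t=\tau_i|\xi_t|\,y_i(\xi_t/|\xi_t|)$, read as $0$ where $\xi_t=0$,
and $X^i=B_iW_1+\int_0^1\alpha^i_t\,dt$. Then $\|\alpha^i\|\le\tau_i$ and
$X^0=\sum_i\lambda_iB_i^*X^i$. By Proposition \ref{prop:steer}(a),
$$
 \PP(X^i\notin A_i)\le\Phi(-\sqrt{2\log k})\le\frac1{2k}.
$$
So $X^0\in S\cap A_0$ with positive probability, a contradiction.
\end{proof}

Part (b) follows from a more general statement, in which the summands and the
complement of the sum play the same role.

\begin{thm}\label{thm:sym}
Let $L_i\in\R^{n\times n_i}$, $i=0,\dots,k$. Suppose there are jointly Gaussian
vectors $Z_i$, each standard in $\R^{n_i}$, with $\sum_iL_iZ_i=0$. Then there
is a constant $C_0$, depending only on the $L_i$, with the following property.
If $\tau\in\R^{k+1}$ satisfies
\begin{equation}\label{eq:cone}
 \sum_{i=0}^k\tau_i|L_i^*p|\ge0\qquad\text{for all }p\in\R^{n\times n},
\end{equation}
if $m\ge1$, and if $A_i\subseteq\R^{n_i\times m}$ are Borel sets with
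$\gamma(A_i)\ge\Phi(\tau_i+C_0)$, then $0\in\sum_iL_iA_i$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:profile}(b)]
Take $L_0=-\mathrm{Id}$, $L_i=\lambda_iB_i^*$, and $Z_i=B_iZ_0$. Put
$\tau_i=a_i-C_0$ for $i\ge1$, and $\tau_0=-\psi(\tau_1,\dots,\tau_k)$. Then
\eqref{eq:cone} holds. So $S$ meets every Borel set of measure at least
$\Phi(\tau_0+C_0)$, and
$$
 \Phi^{-1}(\gamma(S))\ge-\tau_0-C_0\ge\psi(a)-C_0\Big(1+\sum_i\lambda_i\Big).
 \qedhere
$$
\end{proof}

The plan for Theorem \ref{thm:sym} is to steer Brownian motions into the small
sets by Proposition \ref{prop:steer}(b), and to cancel their drifts using the
large sets. The difficulty is that the right way to share this load among the
large sets is known only at time $1$. We will show that each large set need
only consider polynomially many possibilities, each of which fails with
exponentially small probability.

\subsection{Sharing the drift}\label{sec:share}

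Raising a coordinate of $\tau$ preserves \eqref{eq:cone}. At the cost of adding
$1$ to $C_0$, we may therefore assume that $\{0,\dots,k\}$ is the union of
$$
 I:=\{i:\tau_i<0\},\qquad J:=\{j:\tau_j\ge1\}.
$$
Since \eqref{eq:cone} depends only on $pp^*$, it holds for matrices $p$ with
any number of columns. It forces the range of every $L_i$ to lie in
$V:=\sum_{j\in J}\operatorname{Im}L_j$. Theorem \ref{thm:sym} is trivial if
$V=\{0\}$. If $I=\varnothing$, it follows by applying the union bound to $m$
independent copies of $(Z_i)$. We exclude these two cases.

Let $d=\sum_{i\in I}n_i$, and let $M\in\R^{n\times d}$ be the block row
$(\tau_iL_i)_{i\in I}$. Let $\mathcal P$ be the set of positive semidefinite
$d\times d$ matrices whose diagonal blocks, indexed by $I$, all have trace $1$.
Fix $K\ge1$. In this subsection, $C$ denotes constants that depend only on $K$
and the $L_i$.

We use a theorem of Stewart \cite{Ste89} and Todd \cite{Tod90}: if a matrix
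$\mathsf X$ has full column rank, then
$(\mathsf X^*\mathsf D\mathsf X)^{-1}\mathsf X^*\mathsf D$ is bounded uniformly
over all positive definite diagonal matrices $\mathsf D$.

\begin{lem}\label{lem:share}
For every $\Sigma\in\mathcal P$, there are $T_j\in\R^{n_j\times d}$, $j\in J$,
such that
\begin{equation}\label{eq:share}
 \sum_{j\in J}L_jT_j=M,\qquad
 |T_j\Sigma^{1/2}|^2+K|T_j|\le\tau_j^2+C\tau_j\quad\text{for all }j\in J.
\end{equation}
\end{lem}

\begin{proof}
For weights $w\in(0,\infty)^J$, the operator $G=\sum_jL_jL_j^*/w_j$ is
invertible on $V$; we let $G^{-1}$ vanish on $V^\perp$. Set
$$
 Q_j=w_j^{-1}L_j^*G^{-1},\qquad T_j=Q_jM,\qquad
 F(w)=\tr(\Sigma M^*G^{-1}M).
$$
Then $\sum_jL_jT_j=M$. Differentiation gives
$\partial_jF=|T_j\Sigma^{1/2}|^2$ and $\sum_jw_j\partial_jF=F$.

We first bound $F$. Let $p=G^{-1}M\Sigma^{1/2}$. Each block row of
$\Sigma^{1/2}$ has norm $1$, so \eqref{eq:cone} and Cauchy--Schwarz give
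$$
 F=\langle p,M\Sigma^{1/2}\rangle\le\sum_{i\in I}|\tau_i|\,|L_i^*p|
 \le\sum_{j\in J}\tau_j|L_j^*p|\le\Big(\sum_jw_j\tau_j^2\Big)^{1/2}F^{1/2}.
$$
Hence $F(w)\le\sum_jw_j\tau_j^2$ for every $w$.

We next bound $T_j$. Apply the Stewart--Todd theorem to the injective map
$(L_j^*)_{j\in J}$ on $V$. It yields $\chi\ge1$, depending only on the $L_i$,
with $|Q_lL_j|\le\chi$ for all $w$ and $j,l\in J$. As
$L_l^*Q_j^*=(w_l/w_j)Q_lL_j$, applying \eqref{eq:cone} to $p=Q_j^*$ gives
$$
 |T_j|\le\sum_{i\in I}|\tau_i|\,|L_i^*Q_j^*|
 \le\sum_{l\in J}\tau_l|L_l^*Q_j^*|
 \le\frac{\chi}{w_j}\sum_{l\in J}w_l\tau_l .
$$

Now choose $w$ to maximize
$$
 F(w)-\sum_jw_j\tau_j^2+K\chi\sum_j\log w_j
 \qquad\text{subject to }\sum_jw_j\tau_j=1.
$$
The maximum is attained, as the objective is at most $K\chi\sum_j\log w_j$ and
all $w_j\le1$. At a maximizer, there is a multiplier $\mu$ such that
$$
 |T_j\Sigma^{1/2}|^2-\tau_j^2+K\chi/w_j=\mu\tau_j\qquad\text{for all }j\in J.
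$$
Multiplying by $w_j$ and summing yields
$\mu=F-\sum_jw_j\tau_j^2+K\chi|J|\le K\chi|J|$. As $|T_j|\le\chi/w_j$, this
proves \eqref{eq:share}.
\end{proof}

The $\tau_j$ may be of very different sizes. It is therefore important that the
number of possibilities for $T_j$ be controlled by $\tau_j$ alone.

\begin{lem}\label{lem:net}
There are sets $\mathcal T_j$ of cardinality at most $C\tau_j^C$, not depending
on $\Sigma$, such that Lemma \ref{lem:share} holds with $T_j\in\mathcal T_j$
for all $j\in J$ (and a larger $C$).
\end{lem}

\begin{proof}
Label $J=\{1,\dots,q\}$ so that $\tau_1\le\dots\le\tau_q$. Let $\mathcal N$ be
the linear space of tuples $T=(T_1,\dots,T_q)$ with $\sum_jL_jT_j=0$, and let
$\pi_jT=(T_1,\dots,T_j)$. The subspaces $\mathcal N\cap\ker\pi_j$ are nested,
so $\mathcal N$ has a basis that contains a basis of each of them. Let
$\Lambda$ be its integer span. The nonzero images of the basis vectors under
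$\pi_j$ are linearly independent, so $\pi_j\Lambda$ is a discrete lattice. It
has at most $CR^C$ points in any ball of radius $R\ge1$. The constants are
uniform in $\tau$, as there are only finitely many choices of $I$, $J$ and the
ordering.

Fix one solution $T^0$ of $\sum_jL_jT^0_j=M$. The tuple of Lemma
\ref{lem:share} lies in $T^0+\mathcal N$, hence within distance $C$ of a point
$\tilde T\in T^0+\Lambda$. As $\tr\Sigma\le k+1$ and
$|T_j\Sigma^{1/2}|\le C\tau_j$, the tuple $\tilde T$ satisfies \eqref{eq:share}
with a larger $C$. In particular, $|\tilde T_l|\le C\tau_l^2\le C\tau_j^2$ for
$l\le j$. Thus $\pi_j\tilde T$ is one of the at most $C\tau_j^C$ points of
$\pi_jT^0+\pi_j\Lambda$ in a fixed ball of radius $C\tau_j^2$. Let
$\mathcal T_j$ consist of the last components of these points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

We keep the reductions of section \ref{sec:share}, and take
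$K^2=16(k+1)\sum_in_i$. From now on, $C$ is the constant of Lemma
\ref{lem:net}. Shrinking the sets, we may assume that
$\gamma(A_i)=\Phi(\tau_i+C_0)$. Let $(W^0,\dots,W^k)$ be a Brownian motion
whose $m$ columns at time $1$ are independent copies of $(Z_0,\dots,Z_k)$. Each
$W^i$ is standard in $\R^{n_i\times m}$, and $\sum_iL_iW^i=0$.

\emph{The small sets.} For $i\in I$, Proposition \ref{prop:steer}(b) provides
$\xi^i$ with $\|\xi^i\|=1$ such that
$$
 X^i:=W^i_1-\tau_i\int_0^1\xi^i_t\,dt\qquad\text{satisfies}\qquad
 \PP(X^i\notin A_i)=\Phi(-C_0).
$$
Stack the $\xi^i$ into a process $\xi$ with values in $\R^{d\times m}$, and put
$$
 \Sigma:=\int_0^1\xi_t\xi_t^*\,dt,\qquad
 \Xi_j:=\int_0^1dW^j_t\,\xi_t^*\in\R^{n_j\times d}.
$$
Then $\Sigma\in\mathcal P$ a.s., and $\E|\Xi_j|^2=n_j|I|$ regardless of $m$. By
the choice of $K$,
$$
 \PP(2|\Xi_j|>K\text{ for some }j\in J)\le\tfrac14 .
$$

\emph{The large sets.} For $j\in J$ and a fixed $T\in\mathcal T_j$, define
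$$
 X^j(T):=W^j_1+\int_0^1T\xi_t\,dt,\qquad
 \ell_j(T):=\langle T,\Xi_j\rangle+\tfrac12|T\Sigma^{1/2}|^2 .
$$
Note that $\ell_j(T)=\int_0^1\langle T\xi_t,dW^j_t\rangle+\frac12\|T\xi\|^2$,
and that $\|T\xi\|$ is bounded. Girsanov's theorem therefore gives
$$
 \E\big[e^{-\ell_j(T)}\mathbf 1_{X^j(T)\notin A_j}\big]=\gamma(A_j^c)
 \le e^{-(\tau_j+C_0)^2/2}.
$$
Consequently,
\begin{equation}\label{eq:bad}
 \PP\big(X^j(T)\notin A_j,\ 2\ell_j(T)\le\tau_j^2+C\tau_j\big)
 \le e^{-(C_0-C/2)\tau_j}.
\end{equation}

\emph{Conclusion.} Choose $C_0$ so large that
$$
 (k+1)\Phi(-C_0)\le\tfrac14,\qquad
 (k+1)\sup_{s\ge1}Cs^Ce^{-(C_0-C/2)s}\le\tfrac14 .
$$
This choice depends only on the $L_i$. With probability at least $\frac14$, we
then have $X^i\in A_i$ for all $i\in I$, $2|\Xi_j|\le K$ for all $j\in J$, and
none of the events \eqref{eq:bad} occurs for any $j\in J$ and
$T\in\mathcal T_j$.

Fix such an outcome, and let $T_j\in\mathcal T_j$ be given by Lemma
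\ref{lem:net} for the realized value of $\Sigma$. By \eqref{eq:share},
$$
 2\ell_j(T_j)\le K|T_j|+|T_j\Sigma^{1/2}|^2\le\tau_j^2+C\tau_j ,
$$
so $X^j(T_j)\in A_j$ for every $j\in J$. Finally,
$$
 \sum_{i\in I}L_iX^i+\sum_{j\in J}L_jX^j(T_j)
 =\sum_{i=0}^kL_iW^i_1+\Big(\sum_{j\in J}L_jT_j-M\Big)\int_0^1\xi_t\,dt=0 .
$$
Thus $0\in\sum_iL_iA_i$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Amm26} B.~Ammari, \emph{Sharp Gaussian Brunn--Minkowski inequalities},
arXiv:2611.22749 (2026).

\bibitem{BL96} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric
inequality for an infinite dimensional diffusion generator}, Invent. Math. 123
(1996), 259--281.

\bibitem{Bar98} F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{BH09} F.~Barthe and N.~Huet, \emph{On Gaussian Brunn--Minkowski
inequalities}, Studia Math. 191 (2009), 283--304.

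\bibitem{BM00} F.~Barthe and B.~Maurey, \emph{Some remarks on isoperimetry of
Gaussian type}, Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.

\bibitem{Bor00} C.~Borell, \emph{Diffusion equations and geometric
inequalities}, Potential Anal. 12 (2000), 49--71.

\bibitem{Bor03} C.~Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad.
Sci. Paris 337 (2003), 663--666.

\bibitem{BD98} M.~Bou\'e and P.~Dupuis, \emph{A variational representation for
certain functionals of Brownian motion}, Ann. Probab. 26 (1998), 1641--1659.

\bibitem{CM17} D.~Cordero-Erausquin and B.~Maurey, \emph{Some extensions of the
Pr\'ekopa--Leindler inequality using Borell's stochastic approach}, Studia
Math. 238 (2017), 201--233.

\bibitem{Ehr83} A.~Ehrhard, \emph{Sym\'etrisation dans l'espace de Gauss},
Math. Scand. 53 (1983), 281--301.

\bibitem{Eld15} R.~Eldan, \emph{A two-sided estimate for the Gaussian noise
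stability deficit}, Invent. Math. 201 (2015), 561--624.

\bibitem{FL99} H.~F\"ollmer and P.~Leukert, \emph{Quantile hedging}, Finance
Stoch. 3 (1999), 251--273.

\bibitem{HST26} D.~M.~Hua, A.~Song, and S.~Tudose, \emph{On Talagrand's
convexity conjecture}, arXiv:2605.10908 (2026).

\bibitem{Iva19} P.~Ivanisvili, \emph{A boundary value problem and the Ehrhard
inequality}, Studia Math. 246 (2019), 257--293.

\bibitem{Leh13} J.~Lehec, \emph{Representation formula for the entropy and
functional inequalities}, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013),
885--899.

\bibitem{MNT26} E.~Milman, S.~Nakamura, and H.~Tsuji, \emph{Gaussian
inequalities with different covariance matrices -- the heterovariant Gaussian
Brunn--Minkowski inequality}, arXiv:2610.13596 (2026).

\bibitem{NP20} J.~Neeman and G.~Paouris, \emph{An interpolation proof of
Ehrhard's inequality}, in Geometric Aspects of Functional Analysis, Lecture
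Notes in Math. 2266, Springer, 2020.

\bibitem{SvH18} Y.~Shenfeld and R.~van Handel, \emph{The equality cases of the
Ehrhard--Borell inequality}, Adv. Math. 331 (2018), 339--386.

\bibitem{Son26} A.~Song, \emph{Sum of Gaussian vectors and large sets},
arXiv:2602.22342 (2026).

\bibitem{Ste89} G.~W.~Stewart, \emph{On scaled projections and pseudoinverses},
Linear Algebra Appl. 112 (1989), 189--193.

\bibitem{Tod90} M.~J.~Todd, \emph{A Dantzig--Wolfe-like variant of Karmarkar's
interior-point linear programming algorithm}, Oper. Res. 38 (1990), 1006--1018.

\bibitem{vH18} R.~van Handel, \emph{The Borell--Ehrhard game}, Probab. Theory
Related Fields 170 (2018), 555--585; arXiv:1605.00285.

\end{thebibliography}

\end{document}
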